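# A Short Proof of the Effectful Automata/Monoid Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenke, Milius, Urbat and Wißmann characterized the languages of finite automata with effects in a monad in two ways: by finitely generated bialgebras, and by effectful morphisms into finite monoids. We give a short proof of this correspondence from the rules of substitution. For finite monoids, we write each transition as a single term in deterministic maps on a finite set of configurations. This weakens the original hypothesis and removes its multiplicativity requirement, so that probabilistic, nondeterministic probabilistic and weighted automata are covered by two explicit formulas. We also show that one implication of the bialgebra theorem is false as stated, and prove it after adding the missing distributive law.

## 1 Introduction

A finite automaton determines a finite monoid of state transformations, and a finite monoid determines an automaton by acting on itself. Lenke, Milius, Urbat and Wißmann [6] extended this correspondence to automata whose transitions have effects in a monad $\mathbb T$. Their main result has two parts. The first concerns recognition by finitely generated $\mathbb T$-algebras with a monoid structure [6, Thm. 4.11]. The second concerns recognition by finite monoids through effectful morphisms [6, Thm. 4.22].

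In this paper we prove both parts (Theorem 3.4 and Corollary 3.9), together with their applications. No external theorem is used.

The main simplification concerns finite monoids. In [6], the bialgebra of all effectful transitions is covered by a free algebra $TM$ on a finite monoid, and the covering map must be both surjective and multiplicative. For non-commutative effects, multiplicativity is verified using central morphisms and the premonoidal structure of the Kleisli category. Nondeterministic probabilistic automata need a further argument for surjectivity.

We do without the covering. We choose a finite set $K$ of configurations of the automaton, called a *core*, on which each letter acts as one term in maps $K\to K$. A single induction shows that the monoid $K^K$ recognizes the language. The hypothesis of [6] yields a core at once, and in the applications a core can simply be written down. The resulting theorem is strictly more general (Appendix A).

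For bialgebras we keep the constructions of [6] and shorten their justification. One lemma gives every passage from a recognizer to an automaton, and also the normalization of initial states. One-line substitutions replace the appeals to monoidal functors and to the closed monoidal category of $\mathbb T$-algebras.

One statement has to be amended. A bialgebra in [6] satisfies no law linking its two structures. With that definition, the implication (2)⇒(1) of [6, Thm. 4.11] is false (Example 3.5). We prove it for bialgebras whose right multiplications are $\mathbb T$-morphisms, a property that the original argument uses tacitly. All other implications of the two theorems are proved as stated or in a stronger form.

**Related Work.** The only earlier proof of the general correspondence that we know is that of [6]. Its commutative part has precursors in the work of Reutenauer [10] and of Adámek, Milius and Urbat [1]. Representing a Markov chain by random deterministic maps goes back to Davis [4]. Maler [7] used this idea to separate randomness from memory, and noted that it extends to other kinds of nondeterminism. Cores adapt it to monads.

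Lemma 3.2 is the generator construction of Arbib and Manes [2]; see also Zetzsche et al. [13]. The two formulas in Proposition 3.10 are versions of the product distribution and the matrix units used in [6]. The first also appears, in essence, in the proof by Mayr and Ruškuc [9] that a product of two finitely generated idempotent algebras is finitely generated.

## 2 Algebraic Recognition of Probabilistic Languages

We first illustrate the argument on a probabilistic automaton with states $Q$, initial state $q_0$, transition distributions $\delta(q,a)$ and acceptance probabilities $o(q)$. Nothing in Section 3 depends on this illustration.

On reading a letter $a$, draw a successor for *every* state, independently. This produces a map $f\colon Q\to Q$ with probability
$$t_a(f)=\prod_{q\in Q}\delta(q,a)(f(q)).$$
The value $f(q)$ has distribution $\delta(q,a)$, but the experiment does not depend on the current state. Let $h(w)$ be the distribution of the composite of independent such maps, one for each letter of $w$. Then $h(uv)$ is the convolution of $h(u)$ and $h(v)$, and $w$ is accepted with probability $\sum_f h(w)(f)\,o(f(q_0))$. Thus the finite monoid $Q^Q$ recognizes the language.

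For weighted automata, maps on $Q$ do not suffice to express the transitions, since all rows of a linear combination of such maps have the same sum. The remedy is to let the maps act on the states together with the zero vector. This suggests allowing an arbitrary finite set of configurations.

## 3 Algebraic Recognition of Effectful Languages

Throughout, $\Sigma$ is a finite alphabet, $\mathbb T=(T,\eta,\mu)$ is a monad on sets, and $O$ is a $\mathbb T$-algebra. A *language* is a map $L\colon\Sigma^*\to O$.

### 3.1 Monads

We use monads in their extension form [8]. For $t\in TX$ and a map $f\colon X\to A$ into a $\mathbb T$-algebra $(A,\alpha)$, put
$$t[f]=\alpha(Tf(t)).$$
One may read $t$ as a term and $t[f]$ as its value under the assignment $f$. The definitions of monads, algebras and morphisms give three rules.

- **(U)** $\eta(x)[f]=f(x)$ and $t[\eta]=t$.
- **(S)** $t[g][f]=t[x\mapsto g(x)[f]]$. In other words, $(-)[f]$ is a $\mathbb T$-morphism.
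- **(H)** A map $\varphi$ between algebras is a $\mathbb T$-morphism iff $\varphi(t[f])=t[x\mapsto\varphi(f(x))]$ for all $t$ and $f$.

In a power $A^Y$, terms are evaluated componentwise. An algebra is *finitely generated* if it is the image of a $\mathbb T$-morphism from $TX$ for some finite $X$.

The monad is *commutative* if always
$$s[x\mapsto t[y\mapsto f(x,y)]]=t[y\mapsto s[x\mapsto f(x,y)]].$$
The usual definition is the case $f=\eta$, which implies the general case by (S) and (U).

### 3.2 Automata with Effects

**Definition 3.1.** A *finite $\mathbb T$-automaton* ($\mathbb T$-FA) has a finite state set $Q$, an initial configuration $i\in TQ$, transitions $\delta\colon Q\times\Sigma\to TQ$ and outputs $o\colon Q\to O$. As in generalized determinization [12], the rule
$$x\cdot a=x[q\mapsto\delta(q,a)]$$
extends to a right action of $\Sigma^*$ on $TQ$ by $\mathbb T$-morphisms. The automaton *computes* the language $L(w)=(i\cdot w)[o]$. Its initial state is *pure* if $i=\eta(q_0)$ for some $q_0\in Q$.

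**Lemma 3.2.** *Let $\Sigma^*$ act from the right by $\mathbb T$-morphisms on a finitely generated algebra $A$. Let $x_0\in A$, and let $p\colon A\to O$ be a $\mathbb T$-morphism. Then $w\mapsto p(x_0\cdot w)$ is computed by a $\mathbb T$-FA with a pure initial state.*

*Proof.* Choose a finite generating set $G\subseteq A$ containing $x_0$, so that the morphism $s\colon TG\to A$, $s(t)=t[x\mapsto x]$, is surjective. Take states $G$, initial configuration $\eta(x_0)$ and outputs $p|_G$. Choose $\delta(x,a)\in TG$ with $s(\delta(x,a))=x\cdot a$. Two applications of (H) give
$$s(t\cdot a)=t[x\mapsto x\cdot a]=s(t)\cdot a\qquad\text{for all }t\in TG.$$
Hence the automaton sends $w$ to $(\eta(x_0)\cdot w)[p|_G]=p(s(\eta(x_0)\cdot w))=p(x_0\cdot w)$. ∎

Taking $A=TQ$, $x_0=i$ and $p=(-)[o]$ shows that every $\mathbb T$-FA is equivalent to one with a pure initial state.

### 3.3 Recognition by Bialgebras

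**Definition 3.3.** A *bialgebra* is a $\mathbb T$-algebra $B$ that also carries a monoid structure. It is

- *right-distributive* if all maps $x\mapsto xb$ ($b\in B$) are $\mathbb T$-morphisms;
- a *$\mathbb T$-monoid* if all maps $x\mapsto xb$ and $x\mapsto bx$ are $\mathbb T$-morphisms;
- *fg-carried* if it is finitely generated as a $\mathbb T$-algebra.

It *recognizes* $L$ if $L=p\circ h$ for a monoid morphism $h\colon\Sigma^*\to B$ and a $\mathbb T$-morphism $p\colon B\to O$.

The basic example is the power $(TQ)^Q$ with Kleisli composition $(f\diamond g)(q)=f(q)[g]$ and unit $\eta$. It is a monoid by (U) and (S). It is right-distributive because $(-)\diamond g$ applies the morphism $(-)[g]$ in each component.

**Theorem 3.4.** *Assume that $(TQ)^Q$ is finitely generated for all finite $Q$. For a language $L$, the following are equivalent.*

1. *$L$ is computed by a $\mathbb T$-FA.*
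2. *$L$ is recognized by an fg-carried right-distributive bialgebra.*

*For commutative $\mathbb T$, a further equivalent statement is:*

3. *$L$ is recognized by an fg-carried $\mathbb T$-monoid.*

*Proof.* The implication (3)⇒(2) holds by definition. For (2)⇒(1), apply Lemma 3.2 to the action $x\cdot w=x\,h(w)$, with the unit of the monoid as $x_0$.

For (1)⇒(2), take an automaton for $L$ with $i=\eta(q_0)$. Define
$$h(w)=(q\mapsto\eta(q)\cdot w)\in(TQ)^Q,\qquad p(f)=f(q_0)[o].$$
By (U) and (H) we have $x\cdot v=x[h(v)]$ for all $x\in TQ$. Hence $h(uv)=h(u)\diamond h(v)$, and clearly $h(\varepsilon)=\eta$. The map $p$ is a projection followed by $(-)[o]$, so it is a $\mathbb T$-morphism. Finally, $L=p\circ h$.

For commutative $\mathbb T$ the same recognizer proves (3), because
$$(f\diamond t[j\mapsto g_j])(q)=f(q)\big[r\mapsto t[j\mapsto g_j(r)]\big]=t\big[j\mapsto(f\diamond g_j)(q)\big].\qquad∎$$

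Statement (2) appears in [6] without right-distributivity. The next example shows that this condition cannot simply be omitted.

**Example 3.5.** Let $\mathbb T$ be the finite distribution monad $\mathcal D$, which satisfies the hypothesis of the theorem (Section 3.5). Take $O=\mathcal D2=[0,1]$, $\Sigma=\{a\}$ and $L(a^n)=2^{-n^2}$.

No probabilistic automaton computes $L$. Indeed, if $c$ is the least positive probability occurring in the automaton, then a nonzero acceptance probability of $a^n$ is at least $c^{n+2}$.

On the other hand, the injection $n\mapsto2^{-n^2}$ on $\mathbb N$ extends to a bijection $\mathbb R\to[0,1]$. Transport addition along this bijection. The finitely generated convex set $[0,1]$ becomes a bialgebra, and it recognizes $L$ with $h=L$ and $p=\mathrm{id}$.

### 3.4 Recognition by Finite Monoids

For a monoid $M$ with unit $e$, define *convolution* on $TM$ by
$$s*t=s[m\mapsto t[n\mapsto\eta(mn)]].$$
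By (U) and (S), the element $\eta(e)$ is neutral, and both bracketings of $r*s*t$ equal $r[l\mapsto s[m\mapsto t[n\mapsto\eta(lmn)]]]$. So $TM$ is a monoid. It is right-distributive by (S).

An *effectful monoid morphism* from $\Sigma^*$ to $M$ is a monoid morphism $h\colon\Sigma^*\to(TM,*)$; this is the diagram of [6, Def. 4.19] written on elements. The monoid $M$ *effectfully recognizes* $L$ if there are such an $h$ and a map $p\colon M\to O$ with $L(w)=h(w)[p]$ for all $w$.

**Definition 3.6.** A *core* of $TQ$ is a finite set $K$ with $\eta(Q)\subseteq K\subseteq TQ$ such that, for every $g\colon Q\to TQ$, some $t\in T(K^K)$ satisfies
$$x[g]=t[f\mapsto f(x)]\qquad\text{for all }x\in K.\tag{3.1}$$
The monad *has cores* if $TQ$ has a core for every finite $Q$.

The point of (3.1) is that $t$ does not depend on $x$.

**Theorem 3.7.** *If $\mathbb T$ has cores, then a language is computed by a $\mathbb T$-FA iff a finite monoid effectfully recognizes it.*

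*Proof.* (⇐) Apply Lemma 3.2 to $TM$, with the action $x\cdot w=x*h(w)$, the element $\eta(e)$ and the morphism $(-)[p]$.

(⇒) Take an automaton for $L$ with a pure initial state, and a core $K$ of $TQ$. Then $i\in K$. Let $M=K^K$, composed from left to right. For each letter $a$, use (3.1) to choose $h(a)\in TM$ with $x\cdot a=h(a)[f\mapsto f(x)]$ for all $x\in K$. Extend $h$ to a monoid morphism $\Sigma^*\to TM$. We claim that
$$x\cdot w=h(w)[f\mapsto f(x)]\qquad\text{for all }x\in K,\ w\in\Sigma^*.$$
For $w=\varepsilon$ this is (U). The induction step is
$$x\cdot aw=h(a)[f\mapsto f(x)\cdot w]=h(a)\big[f\mapsto h(w)[f'\mapsto f'(f(x))]\big]=h(aw)[k\mapsto k(x)].$$
The three equalities use (H), the induction hypothesis at $f(x)\in K$, and the definition of convolution. Taking $x=i$ gives $L(w)=h(w)[p]$ for $p(f)=f(i)[o]$. ∎

We now recover the theorem of [6]. There, $(TQ)^Q$ is called *monoidally finitely generated* if, for some finite monoid $M$, there is a surjection $\xi\colon TM\to(TQ)^Q$ that is both a $\mathbb T$-morphism and a monoid morphism.

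**Lemma 3.8.** *If $Q$ is finite and $(TQ)^Q$ is monoidally finitely generated, then $TQ$ has a core.*

*Proof.* Put $g_m=\xi(\eta(m))$ and $K=\{g_m(q)\mid m\in M,\ q\in Q\}$. This set contains $\eta(Q)$ because $g_e=\eta$. Since $g_m(q)[g_n]=g_{mn}(q)$, each map $(-)[g_n]$ restricts to some $f_n\in K^K$. Given $g$, write $g=\xi(s)$. For $x=g_m(q)$ we have
$$x[g]=\xi(\eta(m)*s)(q)=s[n\mapsto g_{mn}(q)]=s[n\mapsto f_n(x)].$$
So $t=s[n\mapsto\eta(f_n)]$ satisfies (3.1). ∎

**Corollary 3.9** ([6, Thm. 4.22]). *If $(TQ)^Q$ is monoidally finitely generated for all finite $Q$, then a language is computed by a $\mathbb T$-FA iff a finite monoid effectfully recognizes it.* ∎

### 3.5 Applications

Three monads are treated in [6].

- The finite distribution monad $\mathcal D$ gives probabilistic automata.
- The monad $\mathcal C$ of nonempty finitely generated convex sets of distributions gives nondeterministic probabilistic automata [5].
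- The monad $\mathcal S$ of finite linear combinations over a semiring $S$ gives weighted automata.

The first two are *affine*, meaning that $T1$ is a singleton.

**Proposition 3.10.** *Affine monads and the monads $\mathcal S$ have cores. No commutativity is needed.*

*Proof.* Let $Q$ be finite and let $g\colon Q\to TQ$.

Suppose that $\mathbb T$ is affine. A constant assignment factors through the one-point set $1=\{\bullet\}$. Since $T1=\{\eta(\bullet)\}$, rules (S) and (U) give $s[q\mapsto y]=y$ whenever $y$ does not depend on $q$. Let $K=\eta(Q)$, with distinct elements $x_1,\dots,x_n$. For $q_1,\dots,q_n\in Q$, let $f_{q_1\dots q_n}\in K^K$ send each $x_j$ to $\eta(q_j)$. Put
$$t=x_1[g]\big[q_1\mapsto\cdots\ x_n[g]\,[q_n\mapsto\eta(f_{q_1\dots q_n})]\cdots\big].$$
In $t[f\mapsto f(x_j)]$, the innermost expression becomes $\eta(q_j)$. Every layer except the $j$th then has a constant assignment and disappears. What remains is $x_j[g][\eta]=x_j[g]$.

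For $\mathcal S$, let $K=\eta(Q)\cup\{0\}$. For $x\in K$ and $q\in Q$, let $f_{x,q}\in K^K$ send $x$ to $\eta(q)$ and every other element to $0$. Write $x[g]=\sum_q c_{x,q}\,\eta(q)$ and put
$$t=\sum_{x,q}c_{x,q}\,\eta(f_{x,q}).$$
Then $t[f\mapsto f(z)]=\sum_q c_{z,q}\,\eta(q)=z[g]$ for every $z\in K$. ∎

A core also supplies the hypothesis of Theorem 3.4. Indeed, (3.1) at the points $x=\eta(q)$ says that $g=t[f\mapsto f\circ\eta]$, so the finite set $K^Q$ generates $(TQ)^Q$. Moreover, interchanging finite sums shows that $\mathcal D$ is commutative, and that $\mathcal S$ is commutative if $S$ is. We obtain [6, Thms. 4.26–4.28], with the bialgebra clauses amended as above.

**Theorem 3.11.** *For $\mathbb T\in\{\mathcal D,\mathcal C,\mathcal S\}$ and any output algebra, the following define the same languages:*

- *computation by $\mathbb T$-FAs;*
- *effectful recognition by finite monoids;*
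- *recognition by fg-carried right-distributive bialgebras.*

*For $\mathcal D$, and for $\mathcal S$ with $S$ commutative, so does recognition by fg-carried $\mathbb T$-monoids. These are convex monoids and associative $S$-algebras, respectively.* ∎

## 4 Conclusions and Future Work

The correspondence and its applications follow from three substitution rules. Generators turn a recognizer into an automaton. In the other direction, the transitions form a right-distributive bialgebra, and a core turns them into terms over a finite monoid of maps.

The existence of cores lies strictly between the two hypotheses of [6], as Appendix A shows. It would be interesting to characterize the monads for which the conclusion of Theorem 3.7 holds for all alphabets and output algebras.

## Appendix A: Separating Examples

These examples are not used in the proofs above.

**Theorem 3.7 is strictly more general than Corollary 3.9.** Let $TX=\mathbb Z[X]$ be the polynomial monad. For $O=\mathbb Z$, its automata are polynomial automata [3] with integer coefficients, up to reversal of the input.

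The set $K=\eta(Q)\cup\{0,1\}$ is a core. To see this, let $c_q\in K^K$ be constant with value $\eta(q)$, and let $d_x\in K^K$ be the indicator function of $x\in K$. Then (3.1) holds for
$$t=\sum_{x\in K}\eta(d_x)\cdot x[g][q\mapsto\eta(c_q)].$$

However, $(TQ)^Q$ is not monoidally finitely generated when $|Q|=2$. Suppose that $\xi$ is a witness, and put $g_m=\xi(\eta(m))$. From $\eta(m)*0=0$ we get $g_m\diamond0=0$, so both components of $g_m$ have constant term zero. The image of $\xi$ is the subring generated by the $g_m$, and hence contains only pairs with equal constant terms. It misses $(0,1)$, a contradiction.

**The hypothesis of Theorem 3.4 does not suffice for Theorem 3.7.** Let $W$ be the monoid of all maps $\mathbb N\to\mathbb N$ under $\circ$. Let $TX=W\times X$ be the monad whose algebras are left $W$-sets, and take $O=\mathbb N$ with the evaluation action.

Finite generation follows by a standard argument on diagonal acts (cf. [11]). For finite $Q$, choose injections $j_q\in W$ with pairwise disjoint images. Every family $(u_q)_{q\in Q}$ in $W$ has the form $(u\circ j_q)_q$. So the finitely many tuples $(j_q,r(q))_q$ with $r\in Q^Q$ generate $(TQ)^Q$.

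Every language $a^n\mapsto u(n)$ with $u\in W$ is computed by a one-state automaton: take $i=(u,q)$, $\delta(q,a)=(\mathrm{succ},q)$ and $o(q)=0$.

If a finite monoid effectfully recognizes $L$ with $h(a)=(v,m)$, then $L(a^n)=v^n(p(m^n))$. For some $k\ge1$ and all large $n$ we have $m^{n+k}=m^n$, and hence $L(a^{n+k})=v^k(L(a^n))$. If $L$ takes only finitely many values, it is therefore ultimately periodic. So the characteristic function of the squares is computed by a $\mathbb T$-FA but is not effectfully recognized by any finite monoid.
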